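# A Short Proof of the Characterization of Undirected Graphs Admitting Optimal Cost Shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks, Huber and Surek determined the undirected graphs in which, for two players and arbitrary edge costs, some separable cost sharing protocol makes an optimal Steiner forest a Nash equilibrium. These are the graphs that avoid nine subgraphs called Bad Configurations. We give a short, self-contained proof of their theorem. A closed formula for the cost shares shows that an optimal forest can be made an equilibrium if and only if a single inequality between shortest path distances holds. If the inequality fails, three shortest paths form a Bad Configuration together with the forest. For the converse, one network on eight vertices covers all nine configurations.

## 1 Introduction

Let $G=(V,E)$ be a finite undirected graph with edge costs $c\ge 0$ and two terminal pairs $(s_1,t_1)$, $(s_2,t_2)$, each connected in $G$. Terminals may coincide. An edge set is *feasible* if it connects $s_1$ to $t_1$ and $s_2$ to $t_2$. A *Steiner forest* is a feasible set without cycles, and it is *optimal* if its cost is minimum. Every feasible set contains a Steiner forest, so no feasible set is cheaper than an optimal Steiner forest.

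### 1.1 Network Cost Sharing Games

In the model of Chen, Roughgarden and Valiant [2], Player $i$ selects an $s_i$–$t_i$ path, and a protocol charges her a nonnegative share for each of its edges. The protocol is *separable* if

- the shares of the users of an edge add up to its cost,
- these shares depend only on the edge and its set of users, and
- the resulting game has a pure Nash equilibrium.

A Steiner forest $F$ contains exactly one $s_i$–$t_i$ path $P_i$ for each $i$. It is *enforceable* if some separable protocol makes $(P_1,P_2)$ a pure Nash equilibrium.

### 1.2 Our Results

We reprove the main theorem of Harks, Huber and Surek [3] in full (Theorem 2). It says that the following are equivalent: $G$ has no Bad Configuration; for all costs, some optimal Steiner forest is enforceable; for all costs, every optimal Steiner forest is enforceable. Our main tool is an exact criterion for the enforceability of a given optimal forest, valid in every graph (Theorem 1).

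### 1.3 Used Proof Techniques and Significance

The proof in [3] takes an optimal solution of a linear program, normalizes it with two algorithms, and follows tight constraints through a nested case distinction. It arrives at 16 subgraphs, each of which is tested against 12 intersection patterns.

Two observations make this analysis unnecessary. First, the amount a player pays up to a vertex of the common path is bounded above and below in terms of distances, and one formula meets all these bounds whenever they are compatible. Second, incompatibility is a strict inequality, so it survives a perturbation that makes shortest paths unique. The paths witnessing it are shortest paths, and uniqueness controls how they intersect. The proof uses no linear programming and no result of [3].

### 1.4 Related Work

The theorem and the list of Bad Configurations are due to [3]. Our comparisons refer to the arXiv version of that paper, and we know of no independent proof. Lemma 1 below is the two-player form of its LP-characterization. The network in Lemma 4 is its configuration BC2a, contracted and equipped with smaller costs.

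Bounding deviations by exchanging parts of an optimal forest is an idea used throughout [3], and earlier by Anshelevich, Dasgupta, Tardos and Wexler [1] for games with a common source. Harks, Hoefer, Huber and Surek [4] study how to compute enforceable solutions efficiently. Certifying shortest paths by potentials (see [5, Chapter 8]) and breaking ties by powers of two are standard techniques.

## 2 A Distance Characterization of Enforceability

We write $d(v,w)$ for the distance in $(G,c)$ and $P[v,w]$ for the $v$–$w$ subpath of a path or tree $P$. Two subgraphs *meet* if they share a vertex. Otherwise they *avoid* each other.

Let $F$ be an optimal Steiner forest. Edges of $F$ outside $P_1\cup P_2$ have cost zero and play no role in enforceability, so we always assume $F=P_1\cup P_2$. A *split* is a pair of functions $c_1,c_2:E\to\mathbb R_{\ge0}$ with $c_1+c_2=c$ on the edges of $P_1\cap P_2$ and $c_1=c_2=c$ on all other edges.

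**Lemma 1.** *$F$ is enforceable if and only if there is a split such that $P_i$ is a $c_i$-shortest $s_i$–$t_i$ path for $i=1,2$.*

*Proof.* Given a protocol that enforces $F$, let $c_i(e)$ be the equilibrium share of Player $i$ on each common edge $e$. This defines a split. Player $i$ pays $c_i(P_i)$, and she would pay at most $c_i(Q)$ after deviating to a path $Q$. Hence $c_i(P_i)\le c_i(Q)$.

Conversely, given such a split, let a sole user of an edge pay its full cost. If both players use $e$, charge $c_1(e)$ and $c_2(e)$ when $e\in P_1\cap P_2$, charge everything to Player 2 when $e\in P_1\setminus P_2$, and charge everything to Player 1 otherwise. If the other player keeps her path, a path $Q$ costs Player $i$ exactly $c_i(Q)$. So $(P_1,P_2)$ is an equilibrium. ∎

If $P_1$ and $P_2$ share no edge, optimality makes both of them shortest paths, and $F$ is enforceable.

Otherwise $F$ is a tree and $M:=P_1\cap P_2$ is a path. After exchanging $s_2$ and $t_2$ if necessary, both players traverse $M$ in the same direction, say from $\ell$ to $r$. We order the vertices of $M$ in this direction. The *legs* of $F$ are $L_i:=P_i[s_i,\ell]$ and $R_i:=P_i[r,t_i]$, and a leg may be a single vertex. For $m\in V(M)$, the edges of $F$ are partitioned into

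$$F_{\le m}:=L_1\cup L_2\cup M[\ell,m]\qquad\text{and}\qquad F_{\ge m}:=M[m,r]\cup R_1\cup R_2 .$$

*Reflection* means exchanging $s_i$ and $t_i$ for both players. It reverses the order on $M$ and exchanges $L_i$ with $R_i$.

**Lemma 2.** *The optimality of $F$ implies the following.*

- **(E1)** *Let $m\in V(M)$. An edge set connecting each of $s_1,s_2$ to $F_{\ge m}$ costs at least $c(F_{\le m})$. An edge set connecting each of $t_1,t_2$ to $F_{\le m}$ costs at least $c(F_{\ge m})$.*
- **(E2)** *Every subpath of $M$ is a shortest path.*
- **(E3)** *If $v$ lies on a leg, the part of that leg between $v$ and $M$ is a cheapest path from $v$ to $V(M)$.*

*Proof.* In (E1), replace $F_{\le m}$, respectively $F_{\ge m}$, by the given edge set. In (E2), replace the subpath by any path with the same ends. In (E3), replace the part of the leg by any path from $v$ to $V(M)$. Each replacement gives a feasible set, which costs at least $c(F)$. ∎

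Define

$$D_i:=\min\Big\{\,d(s_i,t_i),\ \min_{a,b\in V(M),\ a\le b}\big(d(s_i,b)+d(a,t_i)\big)\Big\}.$$

In the second term, Player $i$ buys a path to $b$, walks backwards along $M$ to $a$ for free, and buys a path from $a$ to $t_i$. Reflection does not change $D_i$.

**Theorem 1.** *An optimal Steiner forest $F$ whose two paths share an edge is enforceable if and only if $D_1+D_2\ge c(F)$.*

*Proof.* Suppose that $F$ is enforceable, and take a split as in Lemma 1. Subpaths of $P_i$ are $c_i$-shortest, and $c_i\le c$. Thus $c_i(P_i)\le d(s_i,t_i)$, and for $a\le b$,

$$c_i(P_i)\le c_i(P_i[s_i,b])+c_i(P_i[a,t_i])\le d(s_i,b)+d(a,t_i).$$

Hence $c(F)=c_1(P_1)+c_2(P_2)\le D_1+D_2$.

For the converse, choose $\tau_i\le D_i$ with $\tau_1+\tau_2=c(F)$. For $m\in V(M)$ put

$$\lambda(m):=c(F_{\le m}),\qquad \alpha_i(m):=\min_{b\ge m}d(s_i,b),\qquad \beta_i(m):=\min_{a\le m}d(a,t_i).$$

By (E1) and the definition of $D_i$,

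$$\alpha_1+\alpha_2\ge\lambda,\qquad \beta_1+\beta_2\ge\tau_1+\tau_2-\lambda,\qquad \alpha_i+\beta_i\ge\tau_i. \tag{2.1}$$

Player $i$ will pay $\tau_i$ in total and $\pi_i(m)$ on $P_i[s_i,m]$, where

$$\pi_1:=\min\{\alpha_1,\ \lambda+\beta_2-\tau_2\},\qquad \pi_2:=\lambda-\pi_1=\max\{\lambda-\alpha_1,\ \tau_2-\beta_2\}.$$

Applying (2.1) to each term of the minimum and of the maximum gives

$$\tau_i-\beta_i\le\pi_i\le\alpha_i\qquad(i=1,2). \tag{2.2}$$

*The split.* Move forward along an edge $e$ of $M$. Then $\lambda$ increases by $c(e)$. By the triangle inequality, $\alpha_1$ increases and $\beta_2$ decreases by amounts in $[0,c(e)]$. Both terms defining $\pi_1$ therefore increase by amounts in $[0,c(e)]$, and hence so do $\pi_1$ and $\pi_2$. Let $c_i(e)$ be the increase of $\pi_i$ along $e$. This defines a split.

*The cost of $P_i$.* By (2.2), $\pi_i(\ell)\le c(L_i)$ and $\tau_i-\pi_i(r)\le c(R_i)$. Each of these inequalities becomes an equality when summed over $i$, so all four are equalities. Thus

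$$c_i(P_i)=c(L_i)+\pi_i(r)-\pi_i(\ell)+c(R_i)=\tau_i .$$

*The cost of a deviation.* Let $Q$ be an $s_i$–$t_i$ path. If $Q$ avoids $M$, then $c_i(Q)=c(Q)\ge D_i\ge\tau_i$. Otherwise let $m$ and $m'$ be the first and last vertices of $Q$ on $M$, and cut $Q[m,m']$ at all its vertices on $M$. A piece from $v$ to $w$ is either an edge of $M$, or has no edge in $M$ and costs at least $c(M[v,w])$ by (E2). In both cases its $c_i$-cost is at least $c_i(M[v,w])\ge\pi_i(w)-\pi_i(v)$. Summing and using (2.2),

$$c_i(Q)\ \ge\ \alpha_i(m)+\pi_i(m')-\pi_i(m)+\beta_i(m')\ \ge\ \tau_i .$$

By Lemma 1, $F$ is enforceable. ∎

Call a cost function *generic* if different edge sets have different costs. Generic costs are positive, and they make shortest paths and the optimal Steiner forest unique.

**Lemma 3.** *If $F=P_1\cup P_2$ is optimal and not enforceable for some cost function, then the same holds for a generic cost function.*

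*Proof.* The two paths share an edge, and $D_1+D_2<c(F)$ by Theorem 1. Number the edges $e_1,e_2,\dots$, starting with those of $F$, and add $\varepsilon 2^j$ to $c(e_j)$. A feasible set other than $F$ contains an edge outside $F$, so its cost grows by more than that of $F$. Hence $F$ stays optimal. For small $\varepsilon>0$, the new costs are generic and $D_1+D_2<c(F)$ still holds. Apply Theorem 1 again. ∎

## 3 A Characterization of Efficient Graphs for Two Player Games

We begin with an example. The network $H$ has vertices $s_1,s_2,t_1,t_2,a,b,r,h$ and the following edges.

| | cost 1 | cost 2 |
|---|---|---|
| edges of the tree $F_H$ | $ab,\ br$ | $s_2s_1,\ s_1a,\ rt_1,\ rt_2$ |
| other edges | $hb$ | $hs_1,\ hs_2,\ ht_1,\ at_2$ |

**Lemma 4.** *Every feasible set in $H$ costs at least $c(F_H)=10$.*

*Proof.* We have $d(s_1,t_1)=4$ and $d(s_2,t_2)=6$, which settles the case where the two pairs lie in different components of the set. Otherwise the set contains a tree through all four terminals. Deleting any two of $a,r,h$ from $H$ separates some terminals, so this tree contains $j\ge2$ of these three vertices.

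If the tree avoids $b$, it has $j+3\ge5$ edges, all of cost 2. If it contains $b$, it has $j+4$ edges, at most $j$ of which cost 1. It then costs at least $j+8\ge10$. ∎

So $F_H$ is optimal. It is not enforceable, because $D_1\le4$ and $D_2\le d(s_2,b)+d(a,t_2)=5$.

**Definition 1.** The graph $G$ with its terminal pairs is *efficient* if, for every cost function, some optimal Steiner forest is enforceable. It is *strongly efficient* if, for every cost function, all optimal Steiner forests are enforceable.

**Definition 2.** A *Bad Configuration* is a subgraph $F\cup q_1\cup q_2\cup q_3$ with the following properties, up to exchanging the players and exchanging the two terminals of either player.

- **(B1)** $F$ is a tree formed by an $s_1$–$t_1$ path $P_1$ and an $s_2$–$t_2$ path $P_2$, both traversing $M=P_1\cap P_2$ from $\ell$ to $r$. In the notation of Section 2, there are vertices $\ell<a<b<r$ on $M$ and vertices
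$$p\in L_2-\ell,\qquad p'\in R_2-r,\qquad z\in R_1-r,\qquad y\in F_{\le a}-a\ \text{ with }\ y\notin L_2[s_2,p].$$
- **(B2)** $q_1$ is a $y$–$z$ path, $q_2$ is a $p$–$b$ path, and $q_3$ is an $a$–$p'$ path. None of them has an inner vertex in $F$.
- **(B3)** $q_3$ avoids $q_1$ and $q_2$. The intersection $q_1\cap q_2$ is empty or a path, possibly a single vertex.

```
s1 -----------.                        .---- z ----- t1
               \                      /
                ℓ ---- a ---- b ---- r
               /                      \
s2 ---- p ----'                        '---- p' ---- t2
```

*Figure 1: The tree $F$ of a Bad Configuration.*

These are exactly the nine configurations of [3]. There are three possible locations for $y$ and three possible relations between $q_1$ (directed from $y$ to $z$) and $q_2$ (directed from $p$ to $b$).

| location of $y$ | $q_1,q_2$ disjoint | common part in the same direction | common part in opposite directions |
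|---|---|---|---|
| $M[\ell,a]-a$ | BC1a | BC2a | BC2b |
| $L_1-\ell$ | BC1b | BC2c | BC2d |
| interior of $L_2[p,\ell]$ | BC3 | BC4a | BC4b |

In the last row, [3] counts $L_2[y,\ell]$ as part of $q_1$, which gives the same subgraph.

**Theorem 2 (Harks, Huber and Surek [3]).** *For a graph $G$ with two terminal pairs, the following are equivalent.*

1. *$G$ contains no Bad Configuration.*
2. *$G$ is efficient.*
3. *$G$ is strongly efficient.*

The implication from (3) to (2) is immediate. The next section proves the other two.

## 4 Proof of Theorem 2

### 4.1 (2) implies (1)

Suppose that $G$ contains a Bad Configuration. Give cost 10 to every edge outside it, and cost 0 to the edges of

$$L_1,\quad F[\ell,y],\quad L_2[s_2,p],\quad R_1[z,t_1],\quad R_2[p',t_2],\quad q_1\cap q_2 .$$

Contract these zero-cost edges within the configuration. This merges $\ell$ and $y$ into $s_1$, and it merges $p,z,p'$ into $s_2,t_1,t_2$, respectively.

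If $q_1$ meets $q_2$, the result is a subdivision of $H$, with $q_1\cap q_2$ becoming $h$. Otherwise it is a subdivision of the network $H'$ obtained from $H-h$ by adding an edge $s_1t_1$ of cost 4 and an edge $s_2b$ of cost 3. Lemma 4 also holds for $H'$, since the new edges can be replaced by the paths $s_1ht_1$ and $s_2hb$ of $H$ at no extra cost. In either case, spread the cost of each edge of $H$ or $H'$ evenly over the corresponding path.

Subdividing edges and contracting zero-cost edges do not change the optimal value. So every feasible set in $G$ costs at least $10=c(F)$, and $F$ is optimal. On the other hand,

$$D_1+D_2\le c(q_1)+c(q_2)+c(q_3)=4+3+2<10 .$$

By Theorem 1, $F$ is not enforceable. By Lemma 3, there are costs for which $F$ is the only optimal Steiner forest and is still not enforceable. Hence $G$ is not efficient. ∎

### 4.2 (1) implies (3)

Suppose that some optimal Steiner forest $F=P_1\cup P_2$ is not enforceable. We extend $F$ to a Bad Configuration. By Lemma 3 we may assume that the costs are generic. The two paths share an edge, and Theorem 1 gives

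$$D_1+D_2<c(F). \tag{4.1}$$

Since $c(F)\le d(s_1,t_1)+d(s_2,t_2)$, we can name the players so that $D_2<d(s_2,t_2)$. Then there are vertices $a\le b$ on $M$ such that the shortest $s_2$–$b$ path $X$ and the shortest $a$–$t_2$ path $Y$ satisfy

$$c(X)+c(Y)=D_2<d(s_2,t_2). \tag{4.2}$$

In particular, $X$ avoids $Y$, and so $a<b$. By (E3),

$$c(L_2)\le c(X)\qquad\text{and}\qquad c(R_2)\le c(Y). \tag{4.3}$$

Reflection preserves this setting, exchanging $a$ with $b$ and $X$ with $Y$. We first find $q_2$ and $q_3$.

**Lemma 5.** *We have $\ell<a<b<r$. Moreover, $X=L_2[s_2,p]\cup q_2$ and $Y=q_3\cup R_2[p',t_2]$, where $p\in L_2-\ell$, $p'\in R_2-r$, and the paths $q_2=X[p,b]$ and $q_3=Y[a,p']$ have no inner vertex in $F$.*

*Proof.* By the choice of $Y$ and by (4.3), both $a$ and $r$ are within distance $c(Y)$ of $t_2$. So (4.2) implies

$$d(s_2,a)>c(X)\qquad\text{and}\qquad d(s_2,r)>c(X). \tag{4.4}$$

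Let $v$ be a vertex of $X$, so that $c(X)=d(s_2,v)+d(v,b)$. Each of the following positions of $v$ contradicts (4.4).

- If $v\in R_1\cup R_2$, then $d(v,r)\le d(v,b)$ by (E3), so $d(s_2,r)\le c(X)$.
- If $v\in M[\ell,a]$, then $d(v,a)\le d(v,b)$ by (E2), so $d(s_2,a)\le c(X)$.
- If $v\in L_1$, then $L_1\cup X$ connects $s_1$ and $s_2$ to $b$. By (E1), $c(X)\ge c(F_{\le b})-c(L_1)=c(P_2[s_2,b])\ge d(s_2,a)$.

If $v\in M[a,r]$ and $v\ne b$, then $d(s_2,v)+d(a,t_2)<c(X)+c(Y)$ because costs are positive. This contradicts the definition of $D_2$.

Hence $b\ne r$, and $X$ meets $F$ only in $b$ and in $L_2-\ell$. Let $p$ be the last vertex of $X$ on $L_2$. Both $X$ and $L_2$ are shortest paths, so $X[s_2,p]=L_2[s_2,p]$ by uniqueness. The statements about $a$ and $Y$ follow by reflection. ∎

The next lemma will keep $q_1$ away from $L_2[s_2,p]$.

**Lemma 6.** *Every vertex $v$ of $L_2[s_2,p]$ satisfies $d(s_1,v)+d(v,t_1)>D_1$.*

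*Proof.* As $v\in X$, the shortest $s_1$–$v$ path and $X$ together connect $s_1$ and $s_2$ to $b$. As $v,a\in F_{\le b}$, the shortest $v$–$t_1$ path and $Y$ connect $t_1$ and $t_2$ to $F_{\le b}$. Adding the two inequalities of (E1) for $m=b$ gives $d(s_1,v)+d(v,t_1)+D_2\ge c(F)$. Now use (4.1). ∎

Lemmas 5 and 6 hold equally in the reflected setting, so we are still free to reflect.

**Lemma 7.** *After reflecting if necessary, there is a shortest path $Z$ from some vertex of $F_{\le a}$ to $t_1$ that avoids $Y$, $R_2$, $M[a,r]$ and $L_2[s_2,p]$.*

*Proof.* **Case 1: the shortest $s_1$–$t_1$ path has cost $D_1$ and avoids $M$.** Let $Z$ be this path. Suppose that $Z$ meets one of $X,L_2$ and also one of $Y,R_2$. These two paths and $Z$ form a feasible set. By (4.3) it costs at most $D_1+D_2$, contradicting (4.1). After reflecting if necessary, $Z$ therefore avoids $Y$ and $R_2$. It avoids $L_2[s_2,p]$ by Lemma 6.

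**Case 2: otherwise.** Now $D_1=d(s_1,b')+d(a',t_1)$ for some $a'\le b'$ on $M$. (If an $s_1$–$t_1$ path of cost $D_1$ meets $M$, take $a'=b'$ on that path.) By (E1), vertices $m$ of $M$ satisfy

$$\begin{aligned}
d(s_1,b')+c(X)&\ge c(F_{\le m})&&\text{if } m\le\min\{b,b'\},\\
d(a',t_1)+c(Y)&\ge c(F_{\ge m})&&\text{if } m\ge\max\{a,a'\}.
\end{aligned}$$

The left-hand sides add up to $D_1+D_2<c(F)$, so no $m$ satisfies both conditions. Thus $M[a,b]$ avoids $M[a',b']$, and after reflecting if necessary we have $a'\le b'<a$. Let $Z$ be the shortest $a'$–$t_1$ path. The first inequality for $m=b'$, together with (4.1), gives

$$c(Z)+c(Y)<c(F_{\ge b'}). \tag{4.5}$$

If $Z$ met $Y$ or $R_2$, its union with that path would connect $t_1$ and $t_2$ to $a'\in F_{\le b'}$. By (4.3) and (4.5), this contradicts (E1). So $Z$ avoids $Y$ and $R_2$, and in particular $a\notin Z$.

If $Z$ contained a vertex $v$ of $M[a,r]$, then (E2) and uniqueness would give $Z[a',v]=M[a',v]$. This is impossible because $M[a',v]$ contains $a$.

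Finally, if $Z$ contained a vertex $v$ of $L_2[s_2,p]$, then (E3) would give

$$d(s_1,v)\le c(L_1)+c(L_2[v,\ell])\le d(s_1,b')+d(a',v).$$

Adding $d(v,t_1)$ yields $d(s_1,v)+d(v,t_1)\le D_1$, contradicting Lemma 6. ∎

To finish, let $y$ be the last vertex of $Z$ in $F_{\le a}$. Since $t_1$ lies in $F$ but not in $F_{\le a}$, the path $Z$ has a next vertex $z$ in $F$. Put $q_1:=Z[y,z]$. By Lemma 7, we have $y\ne a$, $y\notin L_2[s_2,p]$ and $z\in R_1-r$. Together with Lemma 5, this gives (B1) and (B2).

The path $q_3$ avoids $q_1$ and $q_2$ because $Y$ avoids $Z$ and $X$. Both $q_1$ and $q_2$ are shortest paths, so by uniqueness they coincide between any two common vertices. Their intersection is therefore empty or a path, which gives (B3).

Thus $F\cup q_1\cup q_2\cup q_3$ is a Bad Configuration. This completes the proof of Theorem 2. ∎

## 5 Summary and Open Problems

For two players, the inequality $D_1+D_2<c(F)$ is the only obstruction to enforcing an optimal Steiner forest, and the shortest paths witnessing it give the Bad Configurations. Theorem 1 suggests a way to approach two questions raised in [3].

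- Is there a comparable distance criterion for three or more players? Our formula relies on the shared edges forming a single path.
- Can a bound on $c(F)-D_1-D_2$ help to decide whether the price of stability for two players is $15/14$, as conjectured in [3]?
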